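# Pattern densities in fluid dimer models: a short proof of the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillier proved that in a generic liquid or gaseous dimer model, the density fluctuations of a pattern converge to the sum of a derivative of the Gaussian free field and an independent white noise. We give a short proof that treats all patterns and both phases together. By shortcutting an Euler circuit, we bound the joint cumulants of patterns by a sum over cycles, at all positions, overlapping or not. The cumulants of order at least three then vanish by dominated convergence, and the covariance follows from a summation by parts.

## 1 Introduction

### 1.1 The dimer model

Let $G$ be a planar bipartite $\mathbb Z^2$-periodic graph with periodic positive edge weights. A *dimer configuration* is a perfect matching of $G$. We recall the description of the Gibbs measures on dimer configurations given by Kenyon, Okounkov and Sheffield [KOS]. As in [B], the magnetic field is absorbed into the weights.

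The Kasteleyn operator $\mathsf K$ is a real, periodic, signed version of the weighted adjacency matrix. Let $K(z,w)$ be its Fourier transform, $P=\det K$, and $Q$ the adjugate matrix of $K$. The function $P$ and the entries of $Q$ are Laurent polynomials with real coefficients. For a black vertex $\mathbf b$ and a white vertex $\mathbf w$ of the fundamental domain, put

$$
\mathsf K^{-1}(\mathbf b_{(p,q)},\mathbf w)=\iint_{\mathbb T^2}z^{-q}w^{p}\,\frac{Q_{\mathbf{bw}}(z,w)}{P(z,w)}\,\frac{dz}{2i\pi z}\frac{dw}{2i\pi w},\tag{1}
$$

where the subscript denotes translation by $(p,q)\in\mathbb Z^2$, and extend $\mathsf K^{-1}$ by periodicity. For edges $e=(\mathbf w,\mathbf b)$ and $e'=(\mathbf w',\mathbf b')$, write $\mathsf K_e=\mathsf K(\mathbf w,\mathbf b)$ and $L(e,e')=\mathsf K_e\,\mathsf K^{-1}(\mathbf b,\mathbf w')$. Under the Gibbs measure, distinct edges $e_1,\dots,e_k$ are all present with probability

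$$
\mathbb P[e_1,\dots,e_k]=\det\big[L(e_\alpha,e_\beta)\big]_{1\le\alpha,\beta\le k}.\tag{2}
$$

We consider the same two phases as [B]. The measure is:

- *gaseous* when $P$ has no zero on the unit torus $\mathbb T^2$;
- *generic liquid* when $P$ has exactly two zeros $(z_0,w_0)\ne(\bar z_0,\bar w_0)$ on $\mathbb T^2$, both simple in the sense that the differential of $P:\mathbb T^2\to\mathbb C$ is invertible there.

The only other possibility in the liquid phase is that the two zeros merge into a real node [KOS, §4.4]. Formulas (1) and (2) and this description of the zeros are all that we use about dimers.

### 1.2 Scaling limits of pattern densities

We draw $G$ in $\mathbb C\simeq\mathbb R^2$ so that $(p,q)$ acts as the translation by $x=p\hat{\mathrm x}+q\hat{\mathrm y}$. This identifies $\mathbb Z^2$ with the lattice $\Lambda=\mathbb Z\hat{\mathrm x}+\mathbb Z\hat{\mathrm y}$. In the gaseous phase, $(\hat{\mathrm x},\hat{\mathrm y})$ is any frame of area 1. In the liquid phase we use the geometry of [B]:

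$$
\hat{\mathrm x}=iz_0\,\partial_1P(z_0,w_0),\qquad \hat{\mathrm y}=iw_0\,\partial_2P(z_0,w_0).
$$

We may assume that this frame is direct and has area 1, after exchanging the two zeros if necessary and multiplying $P$ and $Q$ by a common positive constant.

A *pattern* $\mathcal P$ is a nonempty finite set of edges with a marked vertex, drawn at some point $m_{\mathcal P}\in\mathbb C$. Let $\mathcal P(x)$ be the indicator that all the edges of its translate by $x\in\Lambda$ are present, and let $\bar{\mathcal P}=\mathbb E[\mathcal P(x)]$. The *fluctuation field* of $\mathcal P$ acts on real test functions $\varphi\in C_c^\infty(\mathbb R^2)$ by

$$
\tilde N^\varepsilon_{\mathcal P}(\varphi)=\varepsilon\sum_{x\in\Lambda}\varphi\big(\varepsilon(x+m_{\mathcal P})\big)\big(\mathcal P(x)-\bar{\mathcal P}\big).
$$

Any other periodic drawing of $G$ reduces to this one by composing $\varphi$ with a linear map.

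These fields were introduced by Boutillier [B], who found their scaling limit by verifying Wick's formula. Soshnikov's central limit theorem [S] does not apply, since it concerns single points and Hermitian kernels. Kassel and Wu [KW] later treated patterns in spanning trees, also through Wick's formula. There the kernel decays faster and the limit is a white noise. In a liquid dimer model the kernel decays only like $1/|x|$. The individual terms of the higher cumulants are then of order one, and their sum vanishes only through a cancellation.

### 1.3 Gaussian fields and cumulants

Let $\Gamma(u)=-\frac1{2\pi}\log|u|$. The *Gaussian free field* $\Phi$ is the centered Gaussian field with covariance $\iint\varphi_1(u)\Gamma(u-v)\varphi_2(v)\,du\,dv$ on test functions of integral zero. Its derivative $\partial_a\Phi$ along a vector $a\in\mathbb C$ is thus defined on all test functions. A *white noise* is a centered Gaussian field whose covariance is a multiple of $\int\varphi_1\varphi_2$.

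The joint *cumulants* of random variables $X_j$ are the multilinear forms determined recursively by

$$
\mathbb E\Big[\prod_{j\in J}X_j\Big]=\sum_{\Pi\text{ partition of }J}\ \prod_{I\in\Pi}\kappa(X_j:j\in I).\tag{3}
$$

Suppose that the covariances of a sequence of centered random vectors converge, and that all joint cumulants of order at least 3 tend to 0. By (3), the moments converge to those of a Gaussian vector. The vectors then converge in distribution, because a Gaussian law is determined by its moments.

### 1.4 Statement of the result and outline of the paper

**Theorem 1** (Boutillier)**.** *Consider a generic liquid or gaseous Gibbs measure. As $\varepsilon\to0$, every finite family $\big(\tilde N^\varepsilon_{\mathcal P_j}(\varphi_j)\big)_j$ converges, in distribution and with all its moments, to a centered Gaussian family $\big(\mathcal N_{\mathcal P_j}(\varphi_j)\big)_j$ with covariance*

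$$
\mathbb E\big[\mathcal N_{\mathcal P_1}(\varphi_1)\mathcal N_{\mathcal P_2}(\varphi_2)\big]
=\frac1\pi\iint\partial_{\mathcal P_1^*}\varphi_1(u)\,\Gamma(u-v)\,\partial_{\mathcal P_2^*}\varphi_2(v)\,du\,dv+A_{\mathcal P_1\mathcal P_2}\int\varphi_1\varphi_2 .\tag{4}
$$

*The vector $\mathcal P^*\in\mathbb C$ is given by (7) below, and is zero in the gaseous phase. The constants $A_{\mathcal P_i\mathcal P_j}$ form a symmetric positive semidefinite matrix. Hence, jointly in law,*

$$
\mathcal N_{\mathcal P}=\frac1{\sqrt\pi}\,\partial_{\mathcal P^*}\Phi+W_{\mathcal P},
$$

*where the $W_{\mathcal P}$ are correlated white noises independent of $\Phi$.*

For a single pattern this is the main result of [B] (Theorem 2 there). The joint statement is Theorem 7 of [B].

The proof in [B] treats separately edges in the liquid phase, general patterns in the liquid phase, and the gaseous phase. Moments are first computed over distinct positions, and coincident positions are then resummed. The variance relies on a two-dimensional version of Dirichlet's theorem for a Fourier series at a point of discontinuity.

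Here one inequality, Lemma 3, replaces both the division into cases and the resummation. It dominates the whole rescaled cumulant of order $n\ge3$ by a fixed integrable function. Patterns that are close, overlapping or equal then need no separate analysis, and no error term has to be summed. The inequality comes from the shortcutting of Euler circuits, familiar from the metric travelling salesman problem [C]. We know of no earlier use of it for pattern fields. For the variance, a summation by parts replaces the study of the Fourier series.

The other ingredients are known, and we reprove them. The expansion of $\mathsf K^{-1}$ is from [KOS]. The block matrix of Section 3.1 and the traces in Lemma 4 follow [B]. The cancellation in Lemma 5 is the one used in [K] and [B]. Cumulants are a standard tool for determinantal processes [S] and dimer height functions [GMT], and their expansion over connected permutations appears, for example, in [CCRR, FGY].

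Section 2 gives the asymptotics of the kernel. Section 3 bounds and expands the cumulants of patterns. Section 4 passes to the scaling limit.

## 2 The fluid phases of the dimer model

One statement covers both phases. A *character* of a lattice is a homomorphism to the unit circle.

**Lemma 1.** *There are a character $\chi$ of $\Lambda$ with $\chi^2\not\equiv1$ and complex numbers $U_e,V_e$ such that, for any two fixed edges $e,e'$, as $x\to\infty$,*

$$
L(e_x,e')=\frac1\pi\operatorname{Re}\Big(\frac{\chi(x)\,U_eV_{e'}}{x}\Big)+O(|x|^{-2}).\tag{5}
$$

*In the gaseous phase, $U_e=V_e=0$.*

*Proof.* In the gaseous phase $Q/P$ is smooth, so its Fourier coefficients are $O(|x|^{-2})$, and any $\chi$ with $\chi^2\not\equiv1$ will do.

In the liquid phase, put $\chi(p\hat{\mathrm x}+q\hat{\mathrm y})=z_0^{-q}w_0^{p}$. Since $(z_0,w_0)$ is not real, $\chi^2\not\equiv1$. Near this zero, write $(z,w)=(z_0e^{i\theta_1},w_0e^{i\theta_2})$ and use the area-preserving coordinate $\zeta=\theta_1\hat{\mathrm x}+\theta_2\hat{\mathrm y}$. Then

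$$
P=\zeta+O(|\zeta|^2),\qquad z^{-q}w^p=\chi(x)\,\eta_x(\zeta),\qquad\text{where }\eta_x(\zeta)=e^{(\bar x\zeta-x\bar\zeta)/2}.
$$

Let $\rho(\zeta)$ be a smooth real cutoff with small support, equal to 1 near 0. The two zeros give conjugate contributions to (1), and the integrand is smooth elsewhere. Hence, with integrals taken against area,

$$
\mathsf K^{-1}(\mathbf b_x,\mathbf w)=2\operatorname{Re}\Big(\frac{\chi(x)}{4\pi^2}\int\rho\,\frac{Q_{\mathbf{bw}}}{P}\,\eta_x\Big)+O(|x|^{-2}).
$$

Write $\rho\,Q_{\mathbf{bw}}/P=Q_{\mathbf{bw}}(z_0,w_0)\,\rho/\zeta+R$. The remainder $R$ is a smooth function vanishing to second order at 0, divided by $\zeta P$. Its derivatives of order $j\ge 0$ are therefore $O(|\zeta|^{-j})$. Cut $R$ smoothly at distance $1/|x|$ from 0. The inner part contributes $O(|x|^{-2})$ to $\int R\eta_x$. After three integrations by parts, the outer part contributes

$$
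O\Big(|x|^{-3}\int_{|\zeta|>1/|x|}|\zeta|^{-3}\Big)=O(|x|^{-2}).
$$

For the pole, the identities $\bar\partial\eta_x=-\frac x2\eta_x$ and $\bar\partial(1/\zeta)=\pi\delta_0$ give

$$
\int\frac\rho\zeta\,\eta_x=\frac{2\pi}x+\frac2x\int\frac{\bar\partial\rho}{\zeta}\,\eta_x=\frac{2\pi}x+O(|x|^{-2}),
$$

because $\bar\partial\rho/\zeta$ is smooth with compact support. Thus

$$
\mathsf K^{-1}(\mathbf b_x,\mathbf w)=\frac1\pi\operatorname{Re}\Big(\frac{\chi(x)\,Q_{\mathbf{bw}}(z_0,w_0)}{x}\Big)+O(|x|^{-2}).\tag{6}
$$

The adjugate of a singular matrix has rank at most one, so $Q_{\mathbf{bw}}(z_0,w_0)=\lambda_{\mathbf b}\nu_{\mathbf w}$ for some vectors $\lambda,\nu$. If $e$ has black end $\mathbf b_y$ and $e'$ has white end $\mathbf w_{y'}$, apply (6) at $x+y-y'$. This gives (5) with $U_e=\mathsf K_e\chi(y)\lambda_{\mathbf b}$ and $V_{e'}=\chi(-y')\nu_{\mathbf w}$. ∎

## 3 Correlations between patterns

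### 3.1 Notations

Fix $n\ge2$ and patterns $\mathcal P_1,\dots,\mathcal P_n$, not necessarily distinct. Constants may depend on them. For $\mathbf x=(x_1,\dots,x_n)\in\Lambda^n$, write

$$
\kappa(\mathbf x)=\kappa\big(\mathcal P_1(x_1),\dots,\mathcal P_n(x_n)\big).
$$

A pattern of probability zero has a zero field, and we set $\mathcal P^*=0$ for it. We may therefore assume that the real matrix $E_j=[L(e,e')]_{e,e'\in\mathcal P_j}$ has determinant $\bar{\mathcal P}_j>0$. With the column vectors $U_j=(U_e)_{e\in\mathcal P_j}$ and $V_j=(V_e)_{e\in\mathcal P_j}$, define

$$
\mathcal P_j^*=i\,\bar{\mathcal P}_j\;V_j^{\mathsf T}E_j^{-1}U_j .\tag{7}
$$

For a single edge this is $iU_eV_e$, the dual edge $e^*$ of [B].

To allow overlaps, we use the following form of (2), which is a version of Wick's rule for fermions.

**Lemma 2.** *For any edges $e_1,\dots,e_k$, with or without repetitions, $\mathbb P[e_1,\dots,e_k]=\det M$, where*

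$$
M_{\alpha\beta}=L(e_\alpha,e_\beta)-\mathbf 1_{\{\alpha>\beta,\ e_\alpha=e_\beta\}}.
$$

*Proof.* Let $\alpha<\beta$ be two consecutive occurrences of the same edge. Row $\alpha$ minus row $\beta$ is the $\alpha$-th unit vector. So deleting row and column $\alpha$ does not change the determinant, and it leaves the matrix of the list without $e_\alpha$. Repeat until the edges are distinct, and apply (2). ∎

List the edges of the $n$ translated patterns, one pattern after another. The matrix $M$ of this list has $n\times n$ blocks, with diagonal blocks $E_j$. Multiply the $j$-th block row by $E_j^{-1}$, for each $j$, and call the resulting matrix $B$. Its blocks satisfy, by Lemma 1,

$$
B_{jj}=\mathrm{Id},\qquad \|B_{ij}\|\le C\,g(x_i-x_j),\qquad\text{where } g(x)=\frac1{1+|x|}.\tag{8}
$$

This holds for all $\mathbf x$, since the correction in Lemma 2 occurs only when $|x_i-x_j|$ is bounded. For $J\subset\{1,\dots,n\}$, Lemma 2 gives

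$$
\mathbb E\Big[\prod_{j\in J}\mathcal P_j(x_j)\Big]=\Big(\prod_{j\in J}\bar{\mathcal P}_j\Big)\det\,[B_{ij}]_{i,j\in J}.\tag{9}
$$

A permutation $\sigma$ of the indices of the list defines a directed multigraph on $\{1,\dots,n\}$: for each index $\alpha$, draw an arrow from the block of $\alpha$ to the block of $\sigma(\alpha)$. Every vertex has as many incoming as outgoing arrows. Call $\sigma$ *connected* if this graph is connected.

Expand the determinants in (9), and group the permutations according to the partition of $J$ into connected components. Signs and products factor over the components, so the result has the form (3). Since (3) determines the cumulants,

$$
\kappa(\mathbf x)=\Big(\prod_{j=1}^n\bar{\mathcal P}_j\Big)\sum_{\sigma\text{ connected}}\operatorname{sgn}(\sigma)\prod_\alpha B(\alpha,\sigma(\alpha)),\tag{10}
$$

where $B(\alpha,\beta)$ denotes a scalar entry of $B$.

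### 3.2 A bound valid at all positions

Let $\mathfrak C_n$ be the set of $n$-cycles on $\{1,\dots,n\}$.

**Lemma 3.** *For all $\mathbf x\in\Lambda^n$,*

$$
|\kappa(\mathbf x)|\le C\sum_{\gamma\in\mathfrak C_n}\prod_{j=1}^n g(x_j-x_{\gamma(j)}).
$$

*Proof.* The number of terms in (10) does not depend on $\mathbf x$. By (8), each term is bounded by a constant times the product of $g(x_i-x_j)$ over the arrows $i\to j$ of its graph.

This graph is connected, with equal in- and out-degrees, so it has an Euler circuit. List the vertices in the order in which the circuit first visits them. This defines a cycle $\gamma\in\mathfrak C_n$, and cuts the circuit into $n$ walks, one from each $j$ to $\gamma(j)$. The triangle inequality gives

$$
g(x)\,g(y)\le g(x+y).
$$

So the product along the walk from $j$ to $\gamma(j)$ is at most $g(x_j-x_{\gamma(j)})$. ∎

### 3.3 Asymptotics of correlations

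For distinct complex numbers $u_1,\dots,u_n$, put

$$
S_n(\mathbf u)=\sum_{\gamma\in\mathfrak C_n}\prod_{j=1}^n\frac1{u_j-u_{\gamma(j)}}.
$$

**Lemma 4.** *As $d=\min_{i\ne j}|x_i-x_j|\to\infty$,*

$$
\kappa(\mathbf x)=(-1)^{n-1}\,2\operatorname{Re}\Big(S_n(\mathbf x)\prod_{j=1}^n\frac{\mathcal P_j^*}{2i\pi}\Big)+\sum_l\omega_l(\mathbf x)F_l(\mathbf x)+O(d^{-n-1}).
$$

*The sum over $l$ is finite. Each $\omega_l$ is a nontrivial character of $\Lambda^n$. Each $F_l$ is a constant multiple of one of the products in $S_n$, with some factors conjugated. For $n=2$, the sum over $l$ equals $\operatorname{Re}\big(c_0\,\chi(x_1-x_2)^2\big)/|x_1-x_2|^2$ for a constant $c_0$.*

*Proof.* In (10), each arrow between different blocks carries a factor $O(1/d)$, and at least one such arrow leaves each block. Up to $O(d^{-n-1})$, we may therefore keep only the permutations that send exactly one index $\alpha_j$ out of each block $j$.

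Since $B_{jj}=\mathrm{Id}$, such a permutation contributes only if it fixes all the other indices. Being connected, it is then a cycle $\alpha_j\mapsto\alpha_{\gamma(j)}$ with $\gamma\in\mathfrak C_n$. Summing over the $\alpha_j$ gives

$$
\kappa(\mathbf x)=(-1)^{n-1}\Big(\prod_j\bar{\mathcal P}_j\Big)\sum_{\gamma\in\mathfrak C_n}\operatorname{tr}\big(B_{1\gamma(1)}B_{\gamma(1)\gamma^2(1)}\cdots B_{\gamma^{-1}(1)1}\big)+O(d^{-n-1}).
$$

For large $d$ the patterns are disjoint, and Lemma 1 gives, for $i\neq j$,

$$
B_{ij}=T_{ij}+\overline{T_{ij}}+O(d^{-2}),\qquad T_{ij}=\frac{\chi(x_i-x_j)}{2\pi(x_i-x_j)}\,E_i^{-1}U_iV_j^{\mathsf T}.
$$

Expand each trace by choosing $T$ or $\overline T$ in each factor. If $T$ is always chosen, the characters cancel and the trace is

$$
\prod_{j=1}^n\frac{V_j^{\mathsf T}E_j^{-1}U_j}{2\pi(x_j-x_{\gamma(j)})}.
$$

By (7), these terms and their conjugates give the first term of the lemma. For any other choice, some vertex $j$ is entered by a factor $\overline T$ and left by a factor $T$. The product of the characters then depends on $x_j$ through $\chi(x_j)^2$, so it is nontrivial. For $n=2$ there are two such choices. They give $\operatorname{tr}(T_{12}\overline{T_{21}})$ and its conjugate, whose sum has the stated form. ∎

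## 4 The liquid and gaseous cases: pattern densities

Fix test functions $\varphi_j$ and write $\varphi_j^\varepsilon=\varphi_j(\cdot+\varepsilon m_{\mathcal P_j})$, with $\varepsilon\le1$. For $v\in\mathbb C$, let $[v]$ be the point of $\Lambda$ such that $v-[v]\in[0,1)\hat{\mathrm x}+[0,1)\hat{\mathrm y}$. Sums become integrals through $\varepsilon^2\sum_xf(x)=\int f([u/\varepsilon])\,du$. Since $v-[v]$ is bounded,

$$
\varepsilon[u/\varepsilon]\xrightarrow[\varepsilon\to0]{}u,\qquad \varepsilon^{-1}g\big([u/\varepsilon]-[v/\varepsilon]\big)\le\frac C{|u-v|}.\tag{11}
$$

### 4.1 Convergence of the second moment

**Proposition 1.** *There is a real constant $A_{\mathcal P_1\mathcal P_2}$ such that, for all $\varphi_1,\varphi_2$, the covariance $\mathbb E\big[\tilde N^\varepsilon_{\mathcal P_1}(\varphi_1)\tilde N^\varepsilon_{\mathcal P_2}(\varphi_2)\big]$ converges to the right-hand side of (4).*

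*Proof.* Write $c(x)=\kappa(x,0)$, $a=\mathcal P_1^*$ and $b=\mathcal P_2^*$. We first express $c$ as a discrete divergence plus a summable function. Let

$$
H(u)=-\frac1\pi\,\partial_b\Gamma(u)=\frac1{2\pi^2}\operatorname{Re}\frac bu,\qquad\text{so that}\qquad \partial_aH(u)=-\frac1{2\pi^2}\operatorname{Re}\frac{ab}{u^2}.
$$

Since $S_2(x,0)=-1/x^2$, Lemma 4 reads

$$
c(x)=\partial_aH(x)+\frac{\operatorname{Re}\big(c_0\chi(x)^2\big)}{|x|^2}+O(|x|^{-3}).
$$

Let $h$ range over $\{\hat{\mathrm x},\hat{\mathrm y}\}$. Put $D_hf(x)=f(x+h)-f(x)$, and write $a=\sum_ha_hh$ with $a_h$ real. Up to $O(|x|^{-3})$, the first term of $c$ is $\sum_ha_hD_hH$. To the same accuracy, the second term is

$$
D_h\Big(\frac1{|x|^2}\operatorname{Re}\frac{c_0\,\chi(x)^2}{\chi(h)^2-1}\Big),
$$

for an $h$ chosen so that $\chi(h)^2\ne1$. Hence there are real functions $s$ and $r_h$ on $\Lambda$ with

$$
c=s+\sum_hD_hr_h,\qquad \sum_x|s(x)|<\infty,\qquad r_h(x)=a_hH(x)+O(|x|^{-2}).
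$$

Set $A_{\mathcal P_1\mathcal P_2}=\sum_xs(x)$.

By translation invariance, the covariance in the statement equals $\sum_xc(x)\psi_\varepsilon(\varepsilon x)$, where

$$
\psi_\varepsilon(u)=\varepsilon^2\sum_{y\in\Lambda}\varphi_1^\varepsilon(u+\varepsilon y)\,\varphi_2^\varepsilon(\varepsilon y).
$$

These Riemann sums are supported in a fixed compact set. They converge uniformly, with their first derivatives, to $\psi(u)=\int\varphi_1(u+v)\varphi_2(v)\,dv$. Summation by parts gives

$$
\sum_xc(x)\psi_\varepsilon(\varepsilon x)=\sum_xs(x)\psi_\varepsilon(\varepsilon x)+\sum_h\varepsilon^2\sum_x\frac{r_h(x)}{\varepsilon}\cdot\frac{\psi_\varepsilon(\varepsilon x-\varepsilon h)-\psi_\varepsilon(\varepsilon x)}{\varepsilon}.
$$

At $x=[u/\varepsilon]$ with $u\ne0$, the factor $r_h(x)/\varepsilon$ tends to $a_hH(u)$, and by (11) it is bounded by the locally integrable function $C/|u|$. The difference quotient tends boundedly to $-\partial_h\psi(u)$. By dominated convergence, the limit is

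$$
A_{\mathcal P_1\mathcal P_2}\,\psi(0)-\int H\,\partial_a\psi=A_{\mathcal P_1\mathcal P_2}\,\psi(0)-\frac1\pi\int\Gamma\,\partial_a\partial_b\psi .
$$

This is (4), since $\psi(0)=\int\varphi_1\varphi_2$ and $\partial_a\partial_b\psi(u)=-\int\partial_a\varphi_1(u+v)\,\partial_b\varphi_2(v)\,dv$. ∎

In the gaseous phase one can take $r_h=0$, so that $A_{\mathcal P_1\mathcal P_2}=\sum_x\operatorname{Cov}(\mathcal P_1(x),\mathcal P_2(0))$.

### 4.2 Convergence of higher cumulants

**Lemma 5.** *Let $n\ge3$. Each product $\prod_j|u_j-u_{\gamma(j)}|^{-1}$, with $\gamma\in\mathfrak C_n$, is locally integrable on $\mathbb C^n$. Moreover, $S_n\equiv0$.*

*Proof.* Let $t_j=|u_j-u_{\gamma(j)}|^{-1}$. The smallest $t_j$ is at most the geometric mean of the others, so

$$
\prod_jt_j\le\sum_k\prod_{j\ne k}t_j^{\,n/(n-1)}.
$$

Each product on the right runs along a path. Since $n/(n-1)<2$, it can be integrated over a bounded set one variable at a time, starting from an end of the path.

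The identity follows from a classical telescoping argument. Every $n$-cycle is obtained in exactly one way from a cycle $\gamma\in\mathfrak C_{n-1}$ by inserting $n$ between some $j$ and $\gamma(j)$. The insertion multiplies the corresponding product by

$$
\frac{u_j-u_{\gamma(j)}}{(u_j-u_n)(u_n-u_{\gamma(j)})}=\frac1{u_j-u_n}-\frac1{u_{\gamma(j)}-u_n},
$$

and these factors sum to zero over $j$. ∎

**Proposition 2.** *For $n\ge3$, the cumulant $\kappa\big(\tilde N^\varepsilon_{\mathcal P_1}(\varphi_1),\dots,\tilde N^\varepsilon_{\mathcal P_n}(\varphi_n)\big)$ tends to 0.*

*Proof.* Cumulants of order at least 2 are unaffected by centering. By multilinearity, the cumulant therefore equals

$$
\int_{\mathbb C^n}\varepsilon^{-n}\,\kappa([\mathbf u/\varepsilon])\prod_{j=1}^n\varphi_j^\varepsilon\big(\varepsilon[u_j/\varepsilon]\big)\,d\mathbf u,\tag{12}
$$

where $[\cdot]$ acts on each coordinate. The integrand is supported in a fixed compact set. By Lemma 3 and (11), it is bounded by $C\sum_\gamma\prod_j|u_j-u_{\gamma(j)}|^{-1}$, which is integrable there by Lemma 5. The functions $f_l(\mathbf u)=F_l(\mathbf u)\prod_j\varphi_j(u_j)$ are also integrable by Lemma 5.

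Now fix distinct points $u_1,\dots,u_n$ and apply Lemma 4. Since $S_n\equiv0$ and $F_l$ is homogeneous of degree $-n$, the integrand equals $\sum_l\omega_l([\mathbf u/\varepsilon])f_l(\mathbf u)+o(1)$. By dominated convergence, (12) equals $\sum_lI_l+o(1)$, where

$$
I_l=\int\omega_l([\mathbf u/\varepsilon])\,f_l(\mathbf u)\,d\mathbf u .
$$

We conclude as in the Riemann–Lebesgue lemma. Choose $\mathbf h\in\Lambda^n$ with $\omega_l(\mathbf h)\ne1$. The change of variables $\mathbf u\mapsto\mathbf u+\varepsilon\mathbf h$ gives

$$
|1-\omega_l(\mathbf h)|\,|I_l|\le\|f_l(\cdot+\varepsilon\mathbf h)-f_l\|_{L^1}\longrightarrow0 .\qquad∎
$$

### 4.3 Proof of Theorem 1

Propositions 1 and 2, with the criterion of Section 1.3, give the convergence to a Gaussian family with covariance (4). In the gaseous phase, $\mathcal P^*=0$ by Lemma 1 and (7). The matrix $(A_{\mathcal P_i\mathcal P_j})$ is symmetric, because the other two terms of (4) are symmetric in the indices 1 and 2. It remains to show that it is positive semidefinite.

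Given real numbers $t_j$, put $a=\sum_jt_j\mathcal P_j^*$ and $A=\sum_{i,j}t_it_jA_{\mathcal P_i\mathcal P_j}$. Choose orthonormal coordinates $(v_1,v_2)$ in which $a$ lies on the first axis. Take $\varphi$ with $\int\varphi^2=1$, and let $\varphi_\delta(v_1,v_2)=\sqrt\delta\,\varphi(\delta v_1,v_2)$. In terms of the unitary Fourier transform $\hat\varphi$, formula (4) gives

$$
0\le\operatorname{Var}\Big(\sum_jt_j\,\mathcal N_{\mathcal P_j}(\varphi_\delta)\Big)=\frac{|a|^2}\pi\int\frac{\delta^2k_1^2}{\delta^2k_1^2+k_2^2}\,|\hat\varphi(k)|^2\,dk+A .
$$

Letting $\delta\to0$ yields $A\ge0$.

There is thus a Gaussian family of white noises $W_{\mathcal P_j}$ with covariances $A_{\mathcal P_i\mathcal P_j}\int\varphi_1\varphi_2$. Take it independent of $\Phi$. The Gaussian fields $\pi^{-1/2}\partial_{\mathcal P_j^*}\Phi+W_{\mathcal P_j}$ have covariance (4), so they have the same joint law as the $\mathcal N_{\mathcal P_j}$. ∎
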